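# One parameter at a time: short proofs of definable normality and the properness criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Edmundo, Mamino and Prelli proved two main theorems for o-minimal structures with definable Skolem functions: Hausdorff definably compact definable spaces are definably normal, and definably proper maps are the proper morphisms. We derive both from one tube lemma, whose proof uses only definable choice and the monotonicity theorem. We also show that a convention on infinite intervals, implicit in the original proof of the second theorem, cannot be dropped.

## 1. Introduction

Throughout, $\mathbb M=(M,<,\dots)$ is an o-minimal structure with definable Skolem functions (definable choice). No group structure is assumed. "Definable" allows parameters. Put $M_\infty=M\cup\{-\infty,+\infty\}$, with the order topology.

A *definable space* $X$ is covered by finitely many open *charts* $X_i$, with homeomorphisms $\theta_i$ onto definable subsets of $M^{n_i}$ and definable transition maps. An *extended definable space* is defined in the same way with $M_\infty$ in place of $M$.

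A *curve* is a continuous definable map on an interval $(c,d)$ with $c,d\in M_\infty$. A definable set $K\subseteq X$ is *definably compact* if every curve in $K$ has a limit in $K$ at both ends [PS]. A space is *locally definably compact* if each point has a definably compact neighbourhood.

A continuous definable map is *definably proper* if preimages of definably compact sets are definably compact. It is *definably closed* if images of closed definable sets are closed.

**Theorem A.** *In a Hausdorff definable space, disjoint definably compact sets have disjoint open definable neighbourhoods. In particular, a Hausdorff definably compact definable space is definably normal.*

**Theorem B.** *Let $f:X\to Y$ be a continuous definable map of definable spaces, with $Y$ Hausdorff and locally definably compact. The following are equivalent.*

- (a) *$f$ is definably proper.*
- (b) *$f$ is universally closed: for every continuous definable map $g:Z\to Y$ from an extended definable space, the projection $f_Z:X\times_YZ\to Z$ is definably closed.*
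- (b′) *The condition in* (b) *holds whenever $Z$ is an interval $[c,d]\subseteq M_\infty$.*

If $X$ is Hausdorff, then $f$ is automatically separated, so (b) says that $f$ is a proper morphism.

These are Theorems 2.11 and 3.15 of [EMP]. We also prove the finer form of Theorem 2.11, which describes the neighbourhoods, and the characterizations of properness by fibres and by definable types.

The proof of Theorem 3.15 in [EMP] admits every interval $[c,d]\subseteq M_\infty$ as a base $Z$, and we have made this convention explicit. Section 5 shows that the theorem is false in general without it, and determines what holds when only ordinary definable spaces are admitted.

### Previous proofs

Before [EMP], normality was known for definably compact Hausdorff definable manifolds over real closed fields [BO, Lemma 10.4] and for definably compact groups (see the introduction of [EMP]).

The only general proof of normality that I know is that of [EMP]. It uses two inductions on dimension (2.7 and 2.11), joined by a long lemma on the compactness of a union of closures (2.9). The properness theorem is then reached through normality, the shrinking lemma, the almost everywhere curve selection theorem of [PS], and an extension of that theorem to definable spaces (2.15–2.18).

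Later work gives another route to Theorem B. Johnson [J, Lemma 3.6] proved that projection along $K$ is definably closed if every downward directed definable family of nonempty closed subsets of $K$ has a common point. Andújar Guerrero [AG, Theorem A] proved that definable compactness implies this intersection property. On this route the difficulty lies in the latter theorem, which is obtained through a study of definable types and directed families.

### What is new

The obstacle is that curve selection can fail, even with definable choice [EMP, Example 2.14]. There may be no way to shrink all the sides of a box to a point using a single definable parameter.

Our observation is that the sides can be shrunk *one after another*. An intersection over one parameter is again a definable family of closed sets in the remaining parameters. Iterating the familiar one-parameter argument therefore proves the tube lemma, with no need to treat general directed families.

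As a result, Theorem B needs no normality, curve selection, types, cell decomposition or dimension theory. For Theorem A we keep the outline of the second induction in [EMP]. The first induction and the long lemma are each replaced by one application of the tube lemma.

### Facts used

We use three textbook facts.

- **(F1)** A definable map from an interval to $M^n$ is continuous outside a finite set [vdD, Ch. 3, (1.2)].
- **(F2)** The domain of a definable map $S\to M^k$, with $S\subseteq M^n$, has a finite definable partition on whose pieces the map is continuous [vdD, Ch. 3, (2.11)].
- **(F3)** If $S$ is nonempty and definable, then $\dim(\overline S\setminus S)<\dim S$ [vdD, Ch. 4, (1.8)]. This passes from $M^n$ to definable spaces because charts are open.

Facts (F2) and (F3) are used only for Theorem A.

By o-minimality, a definable map from an interval to a definable space stays in one chart near each endpoint. Hence, by (F1), any definable map from an open interval into a definably compact set $K$ has a limit in $K$ at each endpoint.

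Definable choice applies in definable spaces: choose in the first chart that meets the given set. The closures of the members of a definable family form a definable family. Closed definable subsets of definably compact sets are definably compact.

## 2. The tube lemma

**Lemma.** *Let $K$ be a definably compact subset of a definable space $X$, let $z$ be a point of an extended definable space $Z$, and let $R\subseteq X\times Z$ be definable. If $K\times\{z\}$ misses $\overline R$, then there are open definable sets $U\supseteq K$ and $V\ni z$ such that $U\times V$ misses $R$.*

*Proof.* We begin with one parameter.

> $(*)$ Let $(F_s)_{s\in I}$ be a definable family of nonempty closed subsets of $K$, indexed by an open interval $I$. Suppose that $F_s$ shrinks as $s$ moves towards an endpoint $e$ of $I$. Then $\bigcap_sF_s\neq\emptyset$.

Indeed, choose $\gamma(s)\in F_s$ definably, and let $x\in K$ be a limit of $\gamma$ at $e$. For each $s$, the map $\gamma$ is eventually in the closed set $F_s$, so $x\in F_s$.

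Now fix a chart at $z$, in which $z=(z_1,\dots,z_n)$. A neighbourhood base at $z$ is given by the sets of points $v$ of the chart satisfying
$$l_j<v_j<r_j\qquad(1\le j\le n),$$
where $l_j\in(-\infty,z_j)$ and $r_j\in(z_j,+\infty)$. We omit the lower bound if $z_j=-\infty$ and the upper bound if $z_j=+\infty$.

List the bounds as $t=(t_1,\dots,t_m)$ and call the neighbourhood $V_t$. The $t_j$ range independently over open intervals, and $V_t$ shrinks when any one of them moves towards the corresponding coordinate of $z$. Put
$$E_t=\overline{\{x\in X:(x,v)\in R\text{ for some }v\in V_t\}},\qquad F_t=K\cap E_t .$$
If some $F_t$ is empty, take $U=X\setminus E_t$ and $V=V_t$.

Suppose instead that all $F_t$ are nonempty. By $(*)$, so are all the sets
$$F_{t_1,\dots,t_{m-1}}=\bigcap_{t_m}F_{t_1,\dots,t_m}.$$
They again form a definable family of closed subsets of $K$, monotone in each parameter. After $m$ such steps we obtain a point $x\in\bigcap_tF_t$. Then $W\times V_t$ meets $R$ for every neighbourhood $W$ of $x$ and every $t$. Thus $(x,z)\in\overline R$, a contradiction. ∎

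Statement $(*)$ is standard; compare [M, Lemma 1.9] and [AG, Lemma 5.14]. The sets $F_t$ are those of the classical closed projection argument, as in [J, Lemma 3.6]. The new step is the iteration.

## 3. Proof of Theorem A

Let $A$ and $B$ be disjoint definably compact subsets of a Hausdorff definable space $X$. Call an open definable set *good* if its closure misses $B$. Finite unions of good sets are good. We must find a good set containing $A$, since that set and the complement of its closure separate $A$ from $B$.

Every $a\in A$ has a good neighbourhood. To see this, apply the Lemma with $K=B$, $Z=X$, $z=a$ and $R$ the diagonal, which is closed because $X$ is Hausdorff.

We show by induction on $\dim S$ that *every definable $S\subseteq A$ lies in a good set*. The case $S=\emptyset$ is trivial. We may split $S$ into finitely many definable pieces and treat them separately, so assume that $S$ lies in the domain of a chart $\theta$.

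For $a\in S$, choose definably two bounded open boxes $Q(a)$ and $P(a)$ such that
$$\theta(a)\in Q(a),\qquad \overline{Q(a)}\subseteq P(a),\qquad \theta^{-1}(P(a))\text{ is good}.$$
By (F2), after splitting $S$ again, the endpoints of $Q(a)$ depend continuously on $a$.

By (F3) and induction, $(A\cap\overline S)\setminus S$ lies in a good set $G$. The set
$$C=S\setminus G=(A\cap\overline S)\setminus G$$
is closed in $A$, hence definably compact. Consider the open definable set
$$T=\bigcup_{a\in C}\theta^{-1}(Q(a)).\tag{1}$$
Since $S\subseteq G\cup T$, it remains to show that $T$ is good.

Fix $b\in B$ and let
$$R=\{(a,x)\in C\times X:x\in\theta^{-1}(Q(a))\}.$$
Let $a\in C$. By continuity, $Q(a')\subseteq P(a)$ for all $a'\in C$ near $a$. Also, some neighbourhood of $b$ misses the good set $\theta^{-1}(P(a))$. Hence $(a,b)\notin\overline R$.

The Lemma now gives a neighbourhood $V$ of $b$ such that $C\times V$ misses $R$. This says that $V$ misses $T$, so $b\notin\overline T$. ∎

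**The finer statement.** The induction covers $A$ by finitely many good sets of the form (1), each with $C\subseteq A$ definably compact and $Q$ continuous and definable.

In [EMP, Theorem 2.11], the boxes at $a$ are taken simultaneously in all charts containing $a$. To get exactly that form, split $S$ according to the set $J=\{i:a\in X_i\}$, and on each piece use the chart
$$\theta_J=(\theta_i)_{i\in J}\quad\text{on}\quad\bigcap_{i\in J}X_i .$$
After filling the unused coordinates with constant intervals, (1) is the set denoted $U(C,\epsilon)$ in [EMP]. When $X$ is definably compact, take $B$ to be the complement of a given open definable neighbourhood of $A$. This gives the full conclusion of that theorem.

## 4. Proof of Theorem B

**(a) ⇒ (b).** Let $R\subseteq X\times_YZ$ be closed and definable, and let $z\in Z\setminus f_Z(R)$. Since $Y$ is Hausdorff, $R$ is closed in $X\times Z$.

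Let $N$ be a definably compact neighbourhood of $g(z)$. Then $K=f^{-1}(N)$ is definably compact, and $K\times\{z\}$ misses $R$. By the Lemma, $K\times V$ misses $R$ for some neighbourhood $V$ of $z$.

If $(x,v)\in R$ and $g(v)\in N$, then $x\in K$, so $v\notin V$. Thus the neighbourhood $V\cap g^{-1}(N)$ of $z$ misses $f_Z(R)$.

**(b) ⇒ (b′)** is trivial.

**(b′) ⇒ (a).** As in [EMP], we take the closure of a graph. Let $L\subseteq Y$ be definably compact and let $\gamma:(c,d)\to f^{-1}(L)$ be a curve. Extend $f\circ\gamma$ to a continuous definable map $g:[c,d]\to L$. Let $\Gamma$ be the closure of $\{(\gamma(s),s):c<s<d\}$ in $X\times_Y[c,d]$.

The projection of $\Gamma$ to $[c,d]$ is closed and contains $(c,d)$. So $\Gamma$ contains a point $(x,d)$, and $f(x)=g(d)\in L$.

For every open definable $U\ni x$, the definable set $\gamma^{-1}(U)$ accumulates at $d$. By o-minimality it contains an interval $(s,d)$. Hence $\gamma$ tends to $x\in f^{-1}(L)$ at $d$. The same argument applies at $c$. ∎

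This completes the proofs of the two main theorems.

## 5. The convention on infinite intervals is necessary

Let $\mathrm{Def}$ be the category of ordinary definable spaces. Theorem B shows that a definably proper map to a Hausdorff, locally definably compact space is universally closed in $\mathrm{Def}$. The converse can fail, because $[c,+\infty]$ need not be an object of $\mathrm{Def}$.

**Example.** Let $\mathbb M=(\mathbb R,<,+,0,1)$, and let $f$ be the map from $\mathbb R$ to a point. This map is separated. It is not definably proper, since the identity curve has no limit at $+\infty$.

Nevertheless $f$ is universally closed in $\mathrm{Def}$. Closedness can be checked in charts, so let $Z\subseteq\mathbb R^n$ be definable and let $R\subseteq\mathbb R\times Z$ be closed and definable. The closure $\overline R$ in $\mathbb R^{1+n}$ is a closed semilinear set, hence a finite union of closed polyhedra. Its projection $\pi(\overline R)$ to $\mathbb R^n$ is closed by Fourier–Motzkin elimination. Therefore $\pi(R)=Z\cap\pi(\overline R)$ is closed in $Z$.

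So [EMP, Theorem 3.15] must be read with the convention its proof uses. Our proof also describes universal closedness in $\mathrm{Def}$ exactly. Call a definable set *b-compact* if every curve in it with bounded domain has a limit in it at both ends.

**Proposition.** *Let $f:X\to Y$ be as in Theorem B.*

1. *$f$ is universally closed in $\mathrm{Def}$ if and only if preimages of b-compact sets are b-compact.*
2. *Suppose that $\mathbb M$ defines a function on a bounded interval tending to $+\infty$ at an endpoint, and another tending to $-\infty$. Then $f$ is universally closed in $\mathrm{Def}$ if and only if it is definably proper.*
3. *If the hypothesis of* (2) *fails, then its conclusion fails for the map from some closed half-line to a point.*

*Proof.* (1) When $Z$ is an ordinary definable space, the Lemma uses $(*)$ only at endpoints $e\in M$, so it holds for b-compact $K$. Section 4 then applies word for word to b-compact sets and bounded intervals $[c,d]$.

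(2) Composing with the two given functions replaces an infinite end of a curve by a finite one. So b-compactness is the same as definable compactness, and (1) applies.

(3) Suppose, say, that the first function does not exist. By the monotonicity theorem, definable functions of one variable have one-sided limits in $M_\infty$. Hence $[c,+\infty)$ is b-compact for $c\in M$. It is not definably compact. Now apply (1). ∎

Thus we obtain the literal statement about $\mathrm{Def}$ in every structure in which it is true.

## 6. Fibres and definable types

The Lemma also gives Theorems 3.18 and 5.3 of [EMP], again without using normality.

A *type* on $X$ is an ultrafilter $p$ of definable subsets of $X$. It is *definable* if $\{t:D_t\in p\}$ is definable for every definable family $(D_t)$. A point is a *limit* of $p$ if all its open definable neighbourhoods belong to $p$.

**Corollary.** *The conditions of Theorem B are also equivalent to each of the following.*

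- (c) *$f$ is definably closed and has definably compact fibres.*
- (d) *Every definable type on $X$ whose image has a limit in $Y$ has a limit in $X$.*

*Proof.* Conditions (a) and (b), with $Z=Y$, give (c).

**(c) ⇒ (b).** Let $R$ and $z$ be as in the proof of (a) ⇒ (b). Apply the Lemma to $K=f^{-1}(g(z))$ to obtain $U$ and $V$. Then $V\setminus g^{-1}(f(X\setminus U))$ is an open neighbourhood of $z$ that misses $f_Z(R)$.

**(a) ⇒ (d).** Suppose that the image of $p$ has a limit, and let $N$ be a definably compact neighbourhood of that limit. Put
$$J=\{i:X_i\in p\},\qquad K=f^{-1}(N)\setminus\bigcup_{i\notin J}X_i .$$
Then $K$ is definably compact and belongs to $p$.

Along $p$, each coordinate $u$ of the chart $\theta_J$ tends to $\sup\{s\in M:\{u>s\}\in p\}$. This supremum exists in $M_\infty$ because $p$ is definable. So $\theta_J(p)$ has a limit $z=(z_i)_{i\in J}$ in $Z=\prod_{i\in J}M_\infty^{n_i}$.

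Let $R$ be the graph of $\theta_J$. For every open definable $V\ni z$, the set $K\cap\theta_J^{-1}(V)$ belongs to $p$, so $K\times V$ meets $R$. By the Lemma, $(x,z)\in\overline R$ for some $x\in K$.

By the definition of $K$, we have $x\in X_i$ for some $i\in J$. Continuity of $\theta_i$ forces $\theta_i(x)=z_i$. As $\theta_i(p)$ tends to $z_i$, the point $x$ is a limit of $p$.

**(d) ⇒ (a).** Let $L\subseteq Y$ be definably compact, and fix an end of a curve $\gamma$ in $f^{-1}(L)$. The definable sets that eventually contain $\gamma$ form a definable type, whose image has a limit $y\in L$. By (d), $\gamma$ has a limit $x\in X$. Since $Y$ is Hausdorff, $f(x)=y$, so $x\in f^{-1}(L)$. ∎
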